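\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\bY}{\mathbf Y}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dd}{\mathrm d}
\newcommand{\kinf}{k_{\mathrm{inf}}}
\newcommand{\kgen}{k_{\mathrm{gen}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

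\title{The Adam optimizer breaks the information exponent barrier:\\
separation from SGD and a high-dimensional\\ central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Adam optimizer, with arbitrary fixed damping factors and batch size, in the training of the first layer of a shallow weight-normalised network with small output scale. We prove that $d(\log d)^{O(1)}$ samples suffice for Adam to learn every Gaussian single-index model of generative exponent at most two, and in particular every polynomial one. On the same network and loss, stochastic gradient descent with momentum needs $d^{k-1}(\log d)^{-O(1)}$ samples, where the information exponent $k$ can be arbitrarily large. The speed-up is caused by the deviation of the Adam vector field from the negative gradient. For the averaged Adam optimizer we also prove a central limit theorem that starts from a random initialisation, does not assume convergence, and holds as soon as the number of steps exceeds the dimension by a polylogarithmic factor.
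\end{abstract}

\tableofcontents

\section{Introduction}

Neural networks are commonly trained with the Adam optimizer of Kingma \& Ba \cite{KB} and not with stochastic gradient descent (SGD). Two questions drive the mathematical work on Adam: when does it converge, and why should it be faster than SGD?

Dereich \& Jentzen \cite{DJ24} discovered that, for fixed damping factors and small step-sizes, Adam does not follow the negative gradient but a different field, the \emph{Adam vector field}. In \cite{DJ26} they proved a central limit theorem (CLT) for the averages $\bar\theta_n$ of the Adam iterates. It states that $\sqrt n(\bar\theta_n-\theta^*)$ is asymptotically normal on the event that the iterates converge to an attracting zero $\theta^*$ of this field. In this picture the gap between the two fields is a defect. It moves the limit away from the minimizer \cite{DDJW}, while the order $n^{-1/2}$ is the same as for averaged SGD \cite{PJ}.

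In a high-dimensional non-convex problem, however, most steps may be spent before the iterates come near an attractor. A conditional limit theorem in fixed dimension does not see this phase. The standard example is the Gaussian single-index model, where the label $y$ depends on a standard normal input $x\in\R^d$ only through $\ip{w^*}{x}$. If $y$ is the $k$-th Hermite polynomial of $\ip{w^*}{x}$ with $k\ge3$, then online SGD needs about $d^{k-1}$ steps to acquire any macroscopic correlation with $w^*$ \cite{BGJ,BS}. This is called the \emph{information exponent barrier}.

We show that Adam is not subject to this barrier, and that the reason is the very gap between the Adam vector field and the gradient. For the example above and the network described in Section~\ref{sec:main}, Theorem~\ref{thm:main} gives the following numbers of samples:
\[
\text{Adam:}\quad \text{at most } d\,(\log d)^{O(1)},
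\qquad\qquad
\text{SGD with momentum:}\quad\text{at least } d^{k-1}(\log d)^{-O(1)} .
\]
The upper bound holds for every choice of the damping factors with $\alpha<\sqrt\beta$ and every fixed batch size. The update rule is not modified and every sample is used once. The bound applies to all single-index models of generative exponent at most two. For the remaining models, statistical query and low-degree lower bounds exclude near-linear sample sizes \cite{DPLB}. The lower bound for SGD holds for step-sizes of any magnitude, with or without decay and linear warm-up.

Our second result, Theorem~\ref{thm:clt}, is a CLT for the averaged Adam optimizer in this non-convex problem. Convergence is part of its conclusion, and the dimension may be almost as large as the number of steps. To our knowledge, Theorem~\ref{thm:main} is the first result that separates Adam from SGD by an arbitrary power of the dimension in the training of a neural network, and Theorem~\ref{thm:clt} is the first CLT for averaged Adam in growing dimension.

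Section~\ref{sec:main} contains the definitions, the results, a discussion of the literature and an outline of the argument. In Section~\ref{sec:field} we compute the Adam vector field, and in Section~\ref{sec:tech} we show that the iterates follow it with an accuracy better than $d^{-1/2}$. Section~\ref{sec:clt} proves Theorem~\ref{thm:clt}, Section~\ref{sec:sgd} proves the lower bound for SGD, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. The proofs use only textbook results.

\section{Main result: Adam learns with a near-linear number of samples}
\label{sec:main}

Throughout, we fix \emph{damping factors} $\alpha,\beta\in[0,1)$ and $\epsilon\in(0,\infty)$ with $\alpha<\sqrt\beta$, and a \emph{batch size} $M\in\N$. We write $|\cdot|$ for the Euclidean norm, $w^{(i)}$ for the coordinates of a vector $w$, and $\He_k$ for the monic Hermite polynomials. The first two definitions follow \cite{KB,DJ24,DJ26}.

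\begin{defi}[Adam and SGD]
An \emph{innovation} is a random vector $X(\theta,U)$ that depends on a parameter $\theta$ and a random variable $U$. Let $U_1,U_2,\dots$ be independent copies of $U$, let $m_0=v_0=0$, and put
\[
X_n=X(\theta_{n-1},U_n),\qquad m_n=\alpha m_{n-1}+(1-\alpha)X_n,\qquad
v_n^{(i)}=\beta v_{n-1}^{(i)}+(1-\beta)(X_n^{(i)})^2 .
\]
\emph{Adam with step-size $\gamma$} is the recursion
\[
\theta_n=\theta_{n-1}+\gamma Z_n,\qquad
Z_n^{(i)}=\frac{m_n^{(i)}/(1-\alpha^n)}{\epsilon+(v_n^{(i)}/(1-\beta^n))^{1/2}} .
\]
\emph{SGD with momentum and step-sizes $\gamma_n>0$} is the recursion $\theta_n=\theta_{n-1}+\gamma_nm_n$. The case $\alpha=0$ is plain SGD.
\end{defi}

\begin{defi}[Effective action and Adam vector field]
Let $\mathbb H$ be the Hilbert space of real sequences $\bx=(x_k)_{k\in\N_0}$ with $\|\bx\|^2=(1-\beta)\sum_k\beta^kx_k^2<\infty$. The \emph{effective action} $g\colon\mathbb H\to\R$ and the \emph{Adam vector field} $f$ of an innovation are
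\[
g(\bx)=\frac{(1-\alpha)\sum_{k}\alpha^kx_k}{\epsilon+\|\bx\|},\qquad
f^{(i)}(\theta)=\E\bigl[g\bigl((X^{(i)}(\theta,U_{k+1}))_{k\in\N_0}\bigr)\bigr].
\]
\end{defi}

\begin{defi}[Single-index model]
A \emph{single-index model} is the law of a real pair $(z^*,y)$ such that $z^*$ is standard normal and $\E[\exp(|y|^\varsigma)]<\infty$ for some $\varsigma>0$. Given a unit vector $w^*\in\R^d$, a \emph{sample} is a pair $(x,y)$ in which $x$ is standard normal in $\R^d$, the pair $(\ip{w^*}x,y)$ has this law, and $y$ is conditionally independent of $x$ given $z^*=\ip{w^*}x$. The \emph{information exponent} \cite{DH,BGJ} and the \emph{generative exponent} \cite{DPLB} are
\[
\kinf=\inf\{k\ge1:\E[y\,\He_k(z^*)]\neq0\},\qquad
\kgen=\inf\{k\ge1:\P(\E[\He_k(z^*)\mid y]\neq0)>0\}.
\]
\end{defi}

If $y$ is a non-constant polynomial in $z^*$, then $\kgen\le2$. Indeed, for large $t$ the event $\{|y|>t\}$ has positive probability and forces $\He_2(z^*)>0$. In contrast, $y=\He_k(z^*)$ has $\kinf=k$.

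\begin{defi}[Network and training problem]
An \emph{activation} is a real-analytic, non-affine function $\sigma\colon\R\to\R$ each of whose derivatives of order at least one is bounded. Given a width $J$, triples $(a_j,b_j,\rho_j)\in\R^2\times(0,\infty)$, an output bias $c\in\R$ and an output scale $\kappa>0$, we put
\[
\cN_\theta(x)=c+\kappa\sum_{j=1}^J\frac{a_j}{\rho_j}\,\sigma\bigl(b_j+\rho_j\ip{u_j}{x}\bigr),
\qquad \theta=(w_1,\dots,w_J)\in\R^{dJ},\quad u_j=\frac{w_j}{|w_j|}.
\]
The random variable $U$ consists of $M$ independent samples, and the innovation is
\[
X(\theta,U)=-\nabla_\theta\,\frac1{2\kappa M}\sum_{l=1}^M\bigl(y_l-\cN_\theta(x_l)\bigr)^2 .
\]
The initial weights $w_{j,0}$ are independent and uniform on the unit sphere. The quality of $\theta$ is measured by the excess risk after refitting the output layer,
\[
\cE_\cK(\theta)=\min_{\eta\in\R^{J+1},\ \|\eta\|_1\le\cK}\ 
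\E\Bigl[\Bigl(\eta_0+\sum_{j=1}^J\eta_j\,\sigma(b_j+\rho_j\ip{u_j}x)-\E[y\mid x]\Bigr)^2\Bigr].
\]
\end{defi}

Softplus, $\tanh$, the logistic function, GELU and SiLU are activations. The parametrisation is weight normalisation \cite{SK}. If some $w_j$ vanishes, we take for $u_j$ a fixed unit vector and set the $j$-th block of $X$ to zero. For Adam, the factor $1/\kappa$ in the loss is the same as using $\kappa\epsilon$ in place of $\epsilon$ on the unscaled square loss. For SGD it can be absorbed in the step-sizes. For fixed $J$ and $\cK$, the refitting is a convex problem in $J+1$ variables, and by the law of large numbers it is solved up to $o(1)$ with $d$ fresh samples.

We let $d\to\infty$ and run Adam for $2N$ steps. The quantities $w^*,\kappa,\gamma,N$ and the training time $T$ depend on $d$, and everything else is fixed. For a constant $C$ we consider the conditions
\begin{equation}\label{eq:regime}
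\begin{gathered}
\gamma=T/N,\qquad (\log d)^C\le T\le d^{1/10},\qquad N\ge dT^3,\qquad \log N=O(\log d),\\
\kappa\le\gamma\sqrt d,\qquad \|w^*\|_\infty\le d^{-2/5}.
\end{gathered}
\end{equation}
A uniformly distributed $w^*$ meets the last condition with probability tending to one.

\begin{theorem}[Separation of Adam from SGD]\label{thm:main}
Consider
\begin{enumerate}[label=(\roman*),nosep]
\item a single-index model with $\kgen\le2$,
\item an activation $\sigma$, and
\item independent triples $(a_j,b_j,\rho_j)$, $j\in\N$, with a common strictly positive density on $\R^2\times(0,\infty)$, independent of the initial weights and the data.
\end{enumerate}
There are a constant $C$, depending only on $\varsigma$, and a countable set $\mathcal C\subset\R$ such that the following holds for every output bias $c\notin\mathcal C$ and every $\delta>0$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Adam learns.} There are $J_0,\cK<\infty$ such that, for every width $J\ge J_0$ and under \eqref{eq:regime}, the Adam iterates satisfy
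\[
\liminf_{d\to\infty}\P\bigl(\cE_\cK(\theta_{2N})\le\delta\bigr)\ge1-\delta .
\]
\item \emph{SGD does not.} Let $k\in\N$ satisfy $2\le k\le\kinf$, and let $\kappa\le d^{-(k-1)/2}$. There is a constant $C'$, depending only on $\varsigma$ and $k$, with the following property. Take any width $J$ and any step-sizes, possibly depending on $d$, for which $\gamma_n/n$ is non-increasing in $n$. Then, with probability tending to one, SGD with momentum satisfies for all $n\le d^{k-1}(\log d)^{-C'}$ that
\[
\max_{j\le J}|\ip{u_{j,n}}{w^*}|\le d^{-1/2}(\log d)^{C'}
\qquad\text{and}\qquad
\cE_{\sqrt d}(\theta_n)\ge\mathrm{Var}(\E[y\mid x])-\delta .
\]
\end{enumerate}
\end{theorem}

For $k\ge3$, the choice $T=(\log d)^C$, $N=\lceil dT^3\rceil$, $\kappa=d^{-(k-1)/2}$ is admissible in both parts. The two algorithms then see the same network, loss and initialisation. Note that $\mathrm{Var}(\E[y\mid x])$ is the excess risk of the best constant predictor.

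Part (a) rests on a description of single neurons, for which we need a scalar version of the Adam vector field.

\begin{defi}[Reduced field and favourable neurons]\label{def:reduced}
Let $q^2+s^2\le1$. Let $(z^*,z,\xi)$ be jointly normal with standard marginals and $\E[z\xi]=0$, $\E[z^*z]=q$, $\E[z^*\xi]=s$. Given these variables, draw $y$ from its conditional law given $z^*$. With $M$ independent copies of $(z^*,z,\xi,y)$ put
\[
r(y,z)=a\,(y-c)\,\sigma'(b+\rho z),\qquad Y=\frac1M\sum_{l=1}^Mr(y_l,z_l)\,\xi_l .
\]
Let $(Y_n)_{n\in\Z}$ be independent copies of $Y$, let $\bY(n)=(Y_{n-k})_{k\in\N_0}$, and set
\[
F(q,s;a,b,\rho)=\E[g(\bY(0))],\qquad H(q;a,b,\rho)=\partial_sF(q,0;a,b,\rho).
\]
A triple $(a,b,\rho)$ with $a\ne0$ and $\rho>0$ is \emph{favourable} if there is $c_0>0$ such that $H(q;a',b',\rho')\ge c_0q$ for all $q\in[0,1]$ and all $(a',b',\rho')$ in a neighbourhood of $(a,b,\rho)$.
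\end{defi}

Proposition~\ref{prop:smooth} shows that $H$ is well defined and extends smoothly to $q=\pm1$. The favourable triples form an open set. Proposition~\ref{prop:fav} shows that, if $\kgen\le2$ and $c\notin\mathcal C$, then for almost every $(a,b)$ one of the two triples $(\pm a,b,\rho)$ is favourable for all small $\rho$.

\begin{theorem}[Convergence and CLT for the averaged Adam optimizer]\label{thm:clt}
Fix a single-index model, an activation, an output bias with $\P(y=c)=0$, and a network one of whose triples $(a,b,\rho)$ is favourable. Assume \eqref{eq:regime} with a sufficiently large $C$, depending only on $\varsigma$. Let $w_n$ be the Adam iterates of the weight vector of this neuron, and put
\[
u_n=\frac{w_n}{|w_n|},\qquad \bar w=\frac1N\sum_{n=N+1}^{2N}w_n,\qquad \bar u=\frac{\bar w}{|\bar w|}.
\]
Let $h_*=H(1;a,b,\rho)$ and let $\Gamma=\sum_{n\in\Z}\E[g(\bY(0))\,g(\bY(n))]$, computed for $(q,s)=(1,0)$. Then $h_*,\Gamma\in(0,\infty)$, and conditionally on $\ip{w_0}{w^*}>0$ the following holds as $d\to\infty$.
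\begin{enumerate}[label=(\alph*)]
\item With probability tending to one, $\max_{N\le n\le2N}|u_n-w^*|\le T\sqrt{d/N}\le T^{-1/2}$.
\item For every deterministic sequence of unit vectors $e\perp w^*$, the variables $\sqrt N\,\ip{e}{\bar u-w^*}$ converge weakly to the centred normal law with variance $\Gamma/h_*^2$.
\item $\frac Nd\,|\bar u-w^*|^2\to\Gamma/h_*^2$ in probability.
\end{enumerate}
\end{theorem}

The conditioning event concerns only the initialisation and has probability $1/2$. The variance has the same sandwich form as in \cite{DJ26}, with $-h_*$ in the role of the Jacobian. By (c), averaging yields the parametric rate $\sqrt{d/N}$ with no logarithmic loss.

The separation can also be read as a statement about minimising one and the same objective function.

\begin{cor}\label{cor:hermite}
Let $k\ge3$, $y=\He_k(z^*)$, $\sigma(t)=\log(1+e^t)$, $J=1$, $c\notin\mathcal C$, $\kappa=d^{-(k-1)/2}$ and $\|w^*\|_\infty\le d^{-2/5}$. There is a non-empty open set of triples for which
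\[
\tfrac1{2\kappa}\,\E[(y-\cN_w(x))^2]=\mathrm{const}-\mathfrak a\,\ip{u}{w^*}^k
\]
with some $\mathfrak a>0$ independent of $d$, and for which the following holds conditionally on $\ip{w_0}{w^*}>0$. After $d(\log d)^{O(1)}$ steps, the gap of Adam to the global minimum tends to $0$ in probability. After $d^{k-1}(\log d)^{-C'}$ steps, the gap of SGD with momentum, for any step-sizes as in Theorem~\ref{thm:main}(b), tends to $\mathfrak a$ in probability.
\end{cor}

\subsection{Context discussion and literature review}

\emph{Convergence of Adam.} The Adam vector field and the effective action are due to \cite{DJ24}, and the corresponding ODE approximation in fixed dimension to \cite{DJK}. That Adam may miss the minimizer is shown in \cite{RKK,DDJW}. Unconditional error bounds are known for a class of strongly convex problems \cite{DDJ}, and convergence to a neighbourhood of the critical points is known for $\beta$ close to one \cite{ZCSSL}. The CLTs in \cite{DJ26,AH} are for fixed dimension and are conditional on convergence or on local stabilisation. Theorem~\ref{thm:clt} does not contain them, since it treats a specific class of problems and a step-size that is constant during the run. A separation of Adam from SGD in the dependence on the confidence level is proved in \cite{JLZ}.

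\emph{The barrier for SGD.} The order $d^{k-1}$ was found in \cite{BGJ} for spherical SGD with small step-sizes, and lower bounds for standard SGD are proved in \cite{BS}. Theorem~\ref{thm:main}(b) is of the same kind. We include a proof because the comparison requires our exact network, momentum and step-sizes of any magnitude. It uses the growth of the norm under scale-invariant losses, a mechanism known from \cite{ALL}.

\emph{Label transformations.} The idea that a non-linear transformation of the labels can lower the exponent is not ours; see \cite{MM,CM,DPLB}. Gradient methods have been made to perform such a transformation by reusing batches \cite{Dandi,ADKPS,LOSW}, by changing the loss or the gradient oracle \cite{JMS,CWLYW}, or by large learning rates in suitable update rules \cite{TME}. The closest result is that of Lee, Oko, Suzuki \& Wu \cite{LOSW}. They learn polynomial models from $d(\log d)^{O(1)}$ samples with batch reuse, an interpolation step and specially chosen polynomial activations, and they also treat $\kgen\ge3$. From this line of work we take the layer-wise training and the small output scale. What is new here is that Adam performs a suitable transformation by itself, for all damping factors and for standard smooth activations. Iterate averaging is used in \cite{WDL} to reach the order $d^{\kinf/2}$ with Langevin dynamics.

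\emph{Adaptive methods in high dimension.} Scaling limits for momentum and for scalar preconditioners are derived in \cite{JJS}. For normalised gradients, the sign of the residual appears in their limit equations. Limits for signSGD in linear regression, and a heuristic extension to Adam, are given in \cite{XMAP}.

\emph{Scope.} Our results are asymptotic in $d$. The width and the constants are not quantified, and we expect them to be large when $\beta$ is close to one or $M$ is large. We do not treat $\kgen\ge3$, sparse $w^*$, batch sizes growing with $d$, or the simultaneous training of both layers.

\subsection{Sketch of the proof of the main result}

Consider one neuron with unit weight vector $u$, overlap $q=\ip u{w^*}$ and tangent vector $s=w^*-qu$. Each coordinate of its innovation is a residual times a normal variable whose covariance with $z^*$ is the small number $s^{(i)}$. Hence the Adam vector field is close to $H(q)s$. For $M=1$, $\rho=0$ and $p=a\sigma'(b)$ we will find
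\[
H=\E[z^*\,\mathcal T(y)],\qquad
\mathcal T(y)=\int\frac{p(y-c)}{(1+2tp^2(y-c)^2)^{3/2}}\,\pi(\dd t),
\]
with a finite positive measure $\pi$ on $(0,\infty)$. SGD corresponds to $\pi=\delta_0$, that is, to a linear $\mathcal T$. Adam thus behaves like SGD on transformed labels, because each sample enters both the numerator and the denominator of the update. Uniqueness of Laplace transforms shows that, for all but countably many $p$, this transformation detects the first non-vanishing conditional Hermite moment. For $\kgen=2$ the same happens at first order in $\rho$.

The probabilistic difficulty is that the overlap starts at order $d^{-1/2}$, and for $\kgen=2$ so does its drift. The memory of Adam produces errors which, if estimated coordinate by coordinate, are too large by a factor $\sqrt d$. We recover this factor from the oddness of $g$. The resulting estimate is accurate enough to give the CLT as well.

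\section{The Adam vector field in high dimensions}
\label{sec:field}

\begin{lemma}\label{lem:g}
The function $g$ is odd, bounded and continuously differentiable on $\mathbb H$. Its derivative is bounded and Lipschitz continuous.
\end{lemma}

\begin{proof}
Since $\alpha^2<\beta$, the numerator $\ell(\bx)$ of $g$ is a bounded linear functional on $\mathbb H$. So $g$ is bounded, and for $\bx\ne0$
\[
Dg(\bx)=\frac{\ell}{\epsilon+\|\bx\|}-\frac{\ell(\bx)}{(\epsilon+\|\bx\|)^2}\,\frac{\bx}{\|\bx\|}.
\]
This is bounded and extends continuously to $\bx=0$. Its derivative is bounded on $\mathbb H\setminus\{0\}$, because the derivative of $\bx/\|\bx\|$ has norm at most $1/\|\bx\|$ and is multiplied by $\ell(\bx)$.
\end{proof}

We use the subordination identity
\begin{equation}\label{eq:sub}
\frac1{\epsilon+\sqrt v}=\int_0^\infty e^{-\lambda v}\mu_\epsilon(\dd\lambda),\qquad
\frac{\mu_\epsilon(\dd\lambda)}{\dd\lambda}=\int_0^\infty e^{-\epsilon\zeta}\,\frac{\zeta\, e^{-\zeta^2/(4\lambda)}}{2\sqrt\pi\,\lambda^{3/2}}\,\dd\zeta ,
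\end{equation}
valid for $v\ge0$. The measure $\mu_\epsilon$ has mass $1/\epsilon$. With $Y$ as in Definition~\ref{def:reduced}, let
\[
A(t)=\E[Ye^{-tY^2}],\qquad B(t)=\E[e^{-tY^2}],\qquad \lambda_k=(1-\beta)\beta^k\lambda .
\]
For a bounded function $D$ on $[0,\infty)$ put
\[
\Xi[D](\lambda)=(1-\alpha)\sum_{k=0}^\infty\alpha^kD(\lambda_k)\prod_{l\in\N_0\setminus\{k\}}B(\lambda_l).
\]

\begin{prop}\label{prop:smooth}
Let $\P(y=c)=0$. Consider the set of $(q,s,a,b,\rho)\in\R^5$ with $q^2+s^2\le1$, $|s|\le\frac12$, $a\ne0$, and $(\rho,\sigma'(b))\ne(0,0)$. On this set $F$ is odd in $s$ and smooth, in the sense that all partial derivatives exist in the interior and extend continuously to the whole set. Moreover,
\begin{equation}\label{eq:H}
H=\int\Xi[D]\,\dd\mu_\epsilon,\qquad D(t)=\E\bigl[(z_1^*-q\,\partial_{z_1})K_t\bigr],\qquad
K_t=r_1\Bigl(1+\frac{2t}{M^2}\sum_{l=1}^Mr_l^2\Bigr)^{-3/2},
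\end{equation}
where $r_l=r(y_l,z_l)$ and all expectations are taken with $s=0$.
\end{prop}

\begin{proof}
Replacing $\xi$ by $-\xi$ shows that $F$ is odd in $s$. By \eqref{eq:sub}, Fubini's theorem and independence,
\begin{equation}\label{eq:F}
F=\int\Xi[A]\,\dd\mu_\epsilon .
\end{equation}
All bounds below are uniform on compact subsets of the parameter set.

\step{1. Derivatives of $A$ and $B$.}
Given $(z^*,y)$, the pair $(z,\xi)$ is normal with mean $z^*(q,s)$ and covariance $I-(q,s)(q,s)^\top$. Let $\phi$ be smooth with polynomially bounded derivatives. The rules for differentiating a Gaussian expectation in its mean and covariance give
\begin{equation}\label{eq:gauss}
\partial_s\E[\phi(z,\xi)\mid z^*,y]=\E[(z^*-q\partial_z-s\partial_\xi)\partial_\xi\phi\mid z^*,y],
\end{equation}
and the same formula for $\partial_q$, with $\partial_z\phi$ in place of $\partial_\xi\phi$. We iterate these formulas, differentiate in $(a,b,\rho)$ under the expectation, and use that $y$ has all moments. It follows that $A(t)$ and $B(t)$ are smooth in the parameters. Each derivative of $A(t)$ is bounded by a polynomial in $t$. Each derivative of $B(t)$ of order at least one is bounded by $t$ times a polynomial in $t$.

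\step{2. Decay of the products.}
We claim that $\P(Y=0)=0$. Given $(z_l^*,y_l)_{l\le M}$, the variable $Y$ is a real-analytic function of a Gaussian vector in which every $\xi_l$ has positive variance. The zeros of $\sigma'$ are isolated, so $r_1\xi_1\neq0$ almost surely. Setting $\xi_2=\dots=\xi_M=0$ shows that the analytic function is not identically zero on the support of the Gaussian vector. This proves the claim.

Thus $B(t)\downarrow0$ as $t\to\infty$, and by Dini's theorem the convergence is uniform on compact parameter sets. Given $p\in\N$, choose $t_0$ with $B(t_0)\le\beta^p$. At least $\log((1-\beta)\lambda/t_0)/\log(1/\beta)$ indices $l$ satisfy $\lambda_l\ge t_0$. Hence $\prod_lB(\lambda_l)=O((1+\lambda)^{-p})$, and this remains true if a bounded number of factors is omitted.

\step{3. Smoothness.}
By the product rule, Step 1 and $\sum_l\lambda_l=\lambda$, each derivative of $\Xi[A](\lambda)$ is an absolutely convergent series. It is bounded by a polynomial in $\lambda$ times the supremum of products as in Step 2. It is therefore bounded in $\lambda$, and we may differentiate \eqref{eq:F} under the integral any number of times.

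\step{4. The formula for $H$.}
For $s=0$ the $\xi_l$ are independent of all other variables. Then $Y$ is symmetric and $A=0$, so that $H=\int\Xi[\partial_sA]\,\dd\mu_\epsilon$. Applying \eqref{eq:gauss} to each of the $M$ copies gives
\[
\partial_sA(t)=\E\bigl[(z_1^*-q\partial_{z_1})\bigl(r_1(1-2tY^2)e^{-tY^2}\bigr)\bigr].
\]
Given $(z_l^*,z_l,y_l)_l$, the variable $Y$ is centred normal with variance $V=M^{-2}\sum_lr_l^2$. The conditional mean of $(1-2tY^2)e^{-tY^2}$ is then $(1+2tV)^{-3/2}$. This gives \eqref{eq:H}.
\end{proof}

For a weight vector $w\neq0$ we write from now on
\[
R=|w|,\qquad u=w/R,\qquad q=\ip u{w^*},\qquad s=w^*-qu\in\R^d .
\]
Note that $s\perp w$ and $|s|^2=\ip s{w^*}=1-q^2$. The block of the innovation that belongs to a neuron with triple $(a,b,\rho)$ is
\begin{equation}\label{eq:block}
\frac1{MR}\sum_{l=1}^Ma\,\bigl(y_l-\cN_\theta(x_l)\bigr)\,\sigma'(b+\rho\ip u{x_l})\,\bigl(x_l-\ip u{x_l}u\bigr).
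\end{equation}
We denote by $f(w)\in\R^d$ the Adam vector field of the innovation obtained from \eqref{eq:block} by replacing $\cN_\theta(x_l)$ with $c$.

\begin{lemma}\label{lem:field}
Let $\P(y=c)=0$, $a\ne0$ and $\rho>0$. If $R\in[\frac12,\frac32]$ and $\|w\|_\infty,\|w^*\|_\infty\le d^{-1/3}$, then, uniformly for large $d$,
\[
\bigl|f(w)-H(q;a/R,b,\rho)\,s\bigr|=O(d^{-2/3}|s|).
\]
\end{lemma}

\begin{proof}
The $i$-th coordinate of $x-\ip uxu$ is independent of $\ip ux$. It has variance $\iota^2:=1-(u^{(i)})^2$ and covariance $s^{(i)}$ with $z^*$. Hence $f^{(i)}(w)=F(q,s^{(i)}/\iota;a\iota/R,b,\rho)$. Since $F$ is smooth and odd in its second argument,
\[
f^{(i)}(w)=s^{(i)}\bigl(H(q;a/R,b,\rho)+O((u^{(i)})^2+(s^{(i)})^2)\bigr).
\]
Both $u^{(i)}$ and $s^{(i)}$ are $O(d^{-1/3})$.
\end{proof}

The next result is the source of the speed-up.

\begin{prop}\label{prop:fav}
Let $k=\kgen\in\{1,2\}$. There is a countable set $\mathcal C$, containing the atoms of $y$, such that for every $c\notin\mathcal C$ there is an odd function $\Lambda\colon\R\setminus\{0\}\to\R$ with at most countably many zeros and the following property. If $a\sigma'(b)\ne0$ and
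\begin{equation}\label{eq:crit}
\bigl(\sigma''(b)/\sigma'(b)\bigr)^{k-1}\Lambda(a\sigma'(b))>0,
\end{equation}
then $(a,b,\rho)$ is favourable for all sufficiently small $\rho>0$.
\end{prop}

\begin{proof}
The finite signed measure $\nu=\E[\He_k(z^*)\mathbf 1_{\{y\in\,\cdot\,\}}]$ is not zero. It has at most one centre of symmetry, since two centres would make it periodic. Let $\mathcal C$ consist of this centre, if it exists, and the atoms of $y$. Fix $c\notin\mathcal C$.

For $p\ne0$ consider the residuals $r_l=p(y_l-c)$, which correspond to $\rho=0$ and $a\sigma'(b)=p$. With these residuals, and the corresponding function $B$ for $s=0$, define
\[
D_p(t)=\E\bigl[\He_k(z_1^*)\,(r_1\partial_{r_1})^{k-1}K_t\bigr],\qquad \Xi_p=\Xi[D_p],\qquad \Lambda(p)=\int\Xi_p\,\dd\mu_\epsilon .
\]
The functions $D_p$ and $\Xi_p$ are bounded and continuous.

\step{1. Expansion in $\rho$.}
If $k=1$, then \eqref{eq:H} gives $H(q;a,b,0)=\Lambda(a\sigma'(b))$ for all $q$. The assertion about favourable triples follows by continuity.

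Let $k=2$, so that $\E[z^*\mid y]=0$. If $q=0$, then the $z_l$ are independent of $(z_l^*,y_l)_l$. If $\rho=0$, then $K_t$ depends only on the labels. In both cases $D=0$, and so $H=0$. By smoothness, $H=q\rho\tilde H$ near $\rho=0$ with a continuous function $\tilde H$. With $\varkappa=\sigma''(b)/\sigma'(b)$ we have, at $\rho=0$,
\[
\partial_\rho D(t)=\varkappa\,\E\Bigl[\sum_{l=1}^Mz_1^*z_l\,r_l\partial_{r_l}K_t-q\,r_1\partial_{r_1}K_t\Bigr].
\]
The terms with $l\neq1$ vanish because $\E[z_1^*\mid y_1]=0$. For $l=1$ we use $\E[z_1\mid z_1^*,y_1]=qz_1^*$. This gives $\partial_\rho D=q\varkappa D_p$ with $p=a\sigma'(b)$. The derivative of $B$ does not contribute to $\partial_\rho H$, because $D=0$ at $\rho=0$. Hence $\tilde H(q;a,b,0)=\varkappa\Lambda(p)$ for all $q$, and the assertion again follows by continuity.

\step{2. Reduction to $\Xi_1\not\equiv0$.}
We have $\Xi_p(\lambda)=p\,\Xi_1(p^2\lambda)$. By \eqref{eq:sub}, the image of $|p|\mu_\epsilon$ under $\lambda\mapsto p^2\lambda$ is $\mu_{\epsilon/|p|}$. Therefore
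\[
\Lambda(p)=\mathrm{sign}(p)\int_0^\infty e^{-\epsilon\zeta/|p|}\,\Theta(\zeta)\,\dd\zeta,\qquad
\Theta(\zeta)=\frac{\zeta}{2\sqrt\pi}\int_0^\infty\lambda^{-3/2}e^{-\zeta^2/(4\lambda)}\,\Xi_1(\lambda)\,\dd\lambda .
\]
So $\Lambda$ is odd. As $\Theta$ is bounded and continuous, $\Lambda$ is analytic on $(0,\infty)$. If it had uncountably many zeros, then uniqueness of Laplace transforms would give $\Theta\equiv0$. A second application, in the variable $1/\lambda$, would give $\Xi_1\equiv0$.

\step{3. Exclusion of $\Xi_1\equiv0$.}
Suppose that $\Xi_1\equiv0$. Dividing by $\prod_lB(\lambda_l)>0$ we get
\[
\sum_{j=0}^\infty\alpha^j(D_1/B)(\beta^jt)=0\qquad\text{for all }t>0 .
\]
Subtracting $\alpha$ times the same identity at $\beta t$ yields $D_1\equiv0$. Now $(1+v)^{-3/2}$ is a constant multiple of $\int_0^\infty\zeta^{1/2}e^{-\zeta(1+v)}\dd\zeta$. So, with $r=y-c$, the function $D_1(t)$ is a constant multiple of
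\[
\int_0^\infty\zeta^{1/2}e^{-\zeta}\,\psi(2t\zeta/M^2)\,\dd\zeta,\qquad
\psi(t)=\E\bigl[\He_k(z^*)(r\partial_r)^{k-1}(re^{-tr^2})\bigr]\;\E[e^{-tr^2}]^{M-1}.
\]
Uniqueness of Laplace transforms gives $\psi\equiv0$. Put $\varphi(t)=\E[\He_k(z^*)\,re^{-tr^2}]$. For $k=1$ we obtain $\varphi\equiv0$. For $k=2$ we obtain $\varphi+2t\varphi'\equiv0$, so $\varphi$ is a multiple of $t^{-1/2}$; being bounded, it vanishes as well. Hence the image of the signed measure $(y-c)\,\nu(\dd y)$ under $y\mapsto(y-c)^2$ is zero. This means that $\nu$ is symmetric about $c$, contrary to the choice of $c$.
\end{proof}

\section{Technical estimates}
\label{sec:tech}

In this section and the next we work in the setting of Theorem~\ref{thm:clt}. The symbols $w_n,Z_n\in\R^d$ refer to the favourable neuron, $R_n,u_n,q_n,s_n$ are the quantities associated with $w_n$, and $\cF_n$ is generated by $\theta_0,U_1,\dots,U_n$. We condition on an initialisation with
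\begin{equation}\label{eq:init}
q_0\ge d^{-1/2}/\log d,\qquad \|w_0\|_\infty\le d^{-2/5}.
\end{equation}
Given $q_0>0$, this has probability tending to one.

Put $L=\lceil(\log d)^2\rceil$. A quantity is $O(d^{-\infty})$ if it is $O(d^{-p})$ for every $p$; for example, $\beta^{L/2}=O(d^{-\infty})$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(d^{-\infty})$. We write $A\prec B$, or $A=O_\prec(B)$, if w.o.p.\ $|A|\le(\log d)^{C_0}B$ for an exponent $C_0$ that depends only on $\varsigma$. Labels and standard normal variables are $\prec1$, and constants that do not depend on $d$ are absorbed in $\prec$. All such estimates are uniform in the indices, so they hold simultaneously for polynomially many of them. Only finitely many exponents $C_0$ occur. We take $C\geq8$ in \eqref{eq:regime} so large that $(\log d)^{C_0}\le T^{1/4}$ for all of them. From \eqref{eq:regime} we record
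\begin{equation}\label{eq:sizes}
\gamma d\le T^{-2},\qquad \gamma^2dN\le T^{-1},\qquad Td^{-2/3}\le(dT)^{-1/2},\qquad d^{-1/6}\le T^{-1}.
\end{equation}

Choose $c_0>0$ and $\delta_0\in(0,\frac12]$ such that $H(q;a/R,b,\rho)\ge c_0q$ for $q\in[0,1]$ and $|R-1|\le\delta_0$. Let
\[
h_n=H(q_n;a/R_n,b,\rho),\qquad
\tau=2N\wedge\inf\bigl\{n\ge0:|R_n-1|>\delta_0\text{ or }\|w_n\|_\infty>d^{-1/3}\text{ or }q_n<0\bigr\}.
\]
By Lemma~\ref{lem:g}, the coordinates of $Z_n$ are bounded by a constant. In particular, $|w_n-w_{n-1}|=O(\gamma\sqrt d)$.

\begin{lemma}\label{lem:azuma}
Let $\chi_n$ be $\cF_n$-measurable with $|\chi_n|\le d$ and $\chi_n\prec\delta$, where $\delta\ge1/d$ is deterministic. Then, for $L\le n'\le n''\le2N$,
\[
\sum_{n=n'}^{n''}\bigl(\chi_n-\E[\chi_n\mid\cF_{n-L}]\bigr)\prec\delta\sqrt{n''-n'+1}.
\]
\end{lemma}

\begin{proof}
Truncate $\chi_n$ at $(\log d)^{C_0}\delta$. W.o.p.\ this does not change $\chi_n$, and by Markov's inequality it changes the conditional mean by $O(d^{-\infty})$. Along each residue class modulo $L$ the centred truncated variables are bounded martingale differences. Now apply Azuma's inequality.
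\end{proof}

Fix $n\ge L$ and enumerate the samples of the steps $n-L+1,\dots,n$ as $(x_l,y_l)$, $l\le LM$. For a vector in $\R^{LM}$, form its $L$ batch averages, most recent first, and continue this sequence by zeros. Let $G\colon\R^{LM}\to\R$ be $g$ applied to the resulting sequence. By Lemma~\ref{lem:g}, $G$ is odd and bounded with a bounded Lipschitz gradient, uniformly in $L$. For vectors $x_l\in\R^d$ we write $x^{(i)}=(x_l^{(i)})_l\in\R^{LM}$, and $\circ$ denotes the entrywise product.

We freeze the weights at time $n-L$ and drop the network output. With $u=u_{n-L}$ this gives
\[
\hat r_l=\frac{r(y_l,\ip u{x_l})}{R_{n-L}},\qquad \hat x_l=x_l-\ip u{x_l}u,\qquad \hat Z_n^{(i)}=G(\hat r\circ\hat x^{(i)}).
\]
We define $r_l^*,x_l^*,Z_n^*$ in the same way with $w^*$ in place of $w_{n-L}$. Let $\Pi$ be the orthogonal projection onto the span of $u$ and $w^*$, and let $\mathcal H$ be generated by $\cF_{n-L}$ and $(\Pi x_l,y_l)_{l\le LM}$. Both $\hat r$ and $r^*$ are $\mathcal H$-measurable.

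\begin{lemma}[Cancellation]\label{lem:cancel}
Let $e\in\R^d$ be $\cF_{n-L}$-measurable with $|e|\le1$. Let $\phi\colon\R^{LM}\to\R$ be an $\mathcal H$-measurable odd function with Lipschitz constant $\ell$ on the cube $Q=[-\log d,\log d]^{LM}$. Then $\sum_ie^{(i)}\phi(\hat x^{(i)})\prec\ell$.
\end{lemma}

\begin{proof}
Let $x_l'$ be further independent standard normal vectors, and put $\xi_l=(I-\Pi)x_l+\Pi x_l'$. The label $y_l$ depends on $x_l$ only through $\Pi x_l$. Hence the $\xi_l$ are independent standard normal vectors, independent of $\mathcal H$. Since $\Pi$ has rank at most two, $|\hat x_l-\xi_l|\prec1$. W.o.p.\ all $\hat x^{(i)}$ and $\xi^{(i)}$ lie in $Q$, and then the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_ie^{(i)}\bigl(\phi(\hat x^{(i)})-\phi(\xi^{(i)})\bigr)\Bigr|\le\ell\Bigl(\sum_l|\hat x_l-\xi_l|^2\Bigr)^{1/2}\prec\ell .
\]
Given $\mathcal H$, the variables $\phi(\xi^{(i)})\mathbf 1_Q(\xi^{(i)})$, $i\le d$, are independent, symmetric and bounded by $\ell\sqrt{LM}\log d$. Hoeffding's inequality completes the proof.
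\end{proof}

\begin{lemma}[Freezing]\label{lem:freeze}
Let $L\le n\le2N$, and let $e$ be $\cF_{n-L}$-measurable with $|e|\le1$. On $\{n-L<\tau\}$ we have
\begin{enumerate}[label=(\roman*),nosep]
\item $\ip e{\hat Z_n}\prec1$ and $|\E[\hat Z_n\mid\cF_{n-L}]-f(w_{n-L})|=O(d^{-\infty})$, and
\item $\ip e{\hat Z_n-Z_n^*}\prec|w_{n-L}-w^*|$.
\end{enumerate}
On $\{n\le\tau\}$ we have
\begin{enumerate}[label=(\roman*),nosep,start=3]
\item $\ip e{Z_n-\hat Z_n}\prec\gamma\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:cancel} to $\phi(\xi)=G(\hat r\circ\xi)$. The second claim holds because $g$ is Lipschitz continuous and the omitted part of the history has expected $\mathbb H$-norm $O(\beta^{L/2})$.

(ii) Put $\delta=|w_{n-L}-w^*|$. The samples are independent of $w_{n-L}$, so $\hat r_l-r_l^*\prec\delta$ and $|\hat x_l-x_l^*|\prec\delta$. By the second estimate and Cauchy--Schwarz, replacing $x^*$ with $\hat x$ in $\ip e{Z_n^*}$ causes an error $\prec\delta$. The function $\phi(\xi)=G(\hat r\circ\xi)-G(r^*\circ\xi)$ is odd. Since $\nabla G$ is bounded and Lipschitz, $\phi$ has Lipschitz constant $\prec\delta$ on $Q$. Now apply Lemma~\ref{lem:cancel}.

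(iii) Put $\Delta=\gamma\sqrt d$. Let $\theta'$ be the iterate at which the sample $(x_l,y_l)$ is evaluated, and let $w',u'$ be the corresponding weight vector and direction of our neuron. By \eqref{eq:block}, the sample contributes $r_l'x_l'$ to the batch average, where
\[
r_l'=a\,(y_l-\cN_{\theta'}(x_l))\,\sigma'(b+\rho\ip{u'}{x_l})/|w'|,\qquad x_l'=x_l-\ip{u'}{x_l}u' .
\]
We have $|w'-w_{n-L}|\prec\Delta$, and $x_l$ is independent of $(\theta',w_{n-L})$. Hence $\ip{u'-u}{x_l}\prec\Delta$ and $\cN_{\theta'}(x_l)-c\prec\kappa\le\Delta$. Consequently
\[
r_l'-\hat r_l\prec\Delta,\qquad |x_l'-\hat x_l|\prec\Delta .
\]
Up to time $\tau$ all coordinates of the innovations of our neuron are $\prec1$. The older history and the corrections $1-\alpha^n$ and $1-\beta^n$ are therefore negligible, and w.o.p.\ $Z_n^{(i)}=G(r'\circ x'^{(i)})+O(d^{-\infty})$. By Cauchy--Schwarz, replacing $x'$ with $\hat x$ changes $\ip e{Z_n}$ by $O_\prec(\Delta)$. Taylor's formula gives
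\[
G(r'\circ\hat x^{(i)})-\hat Z_n^{(i)}=\sum_l(r_l'-\hat r_l)\,\phi_l(\hat x^{(i)})+O_\prec(\Delta^2),
\qquad \phi_l(\xi)=(\partial_lG)(\hat r\circ\xi)\,\xi_l .
\]
Each $\phi_l$ is odd and $\mathcal H$-measurable, and has Lipschitz constant $\prec1$ on $Q$. So $\sum_ie^{(i)}\phi_l(\hat x^{(i)})\prec1$ by Lemma~\ref{lem:cancel}. The remainders contribute $O_\prec(\sqrt d\,\Delta^2)$, and $\sqrt d\,\Delta^2=\gamma d\,\Delta\le\Delta$.
\end{proof}

\begin{prop}[Tracking]\label{prop:track}
Let $e$ be deterministic with $|e|\le1$. For all $0\le n'\le n''\le\tau$,
\begin{multline}\label{eq:track}
\ip e{w_{n''}-w_{n'}}-\gamma\sum_{n=n'}^{n''-1}h_n\ip e{s_n}\\
\prec\gamma\sqrt{n''-n'}+\gamma^2\sqrt d\,(n''-n')+\gamma d^{-2/3}\sum_{n=n'}^{n''-1}|s_n|+\gamma\sqrt d\,\mathbf 1_{\{n'<L\}} .
\end{multline}
In particular, the left-hand side is $\prec(dT)^{-1/2}$. Moreover, $R_n-1\prec T^{-1}$ for all $n\le\tau$.
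\end{prop}

\begin{proof}
The steps $n<L$ contribute $O_\prec(\gamma\sqrt d)$. For the other steps we use Lemma~\ref{lem:freeze}(i) and (iii), and Lemma~\ref{lem:azuma} with $\chi_n=\mathbf 1_{\{n-L<\tau\}}\ip e{\hat Z_n}$. They allow us to replace $\gamma\sum\ip e{Z_n}$ with $\gamma\sum\ip e{f(w_{n-L})}$ at the price of the first two terms on the right of \eqref{eq:track}. By Lemma~\ref{lem:field}, $|f(w_n)|=O(1)$ for $n<\tau$, so shifting the index costs $O_\prec(\gamma)$. The same lemma replaces $f(w_n)$ with $h_ns_n$ and produces the third term. The uniform bound follows from \eqref{eq:sizes}.

For $L\le n\le\tau$ we have
\[
R_n^2-R_{n-1}^2=2\gamma\ip{w_{n-1}}{Z_n}+\gamma^2|Z_n|^2=2\gamma\ip{w_{n-L}}{Z_n}+O(L\gamma^2d).
\]
We repeat the above argument with the $\cF_{n-L}$-measurable vector $e=w_{n-L}/2$. Since $s_n\perp w_n$, Lemma~\ref{lem:field} gives $\ip{w_n}{f(w_n)}=O(d^{-2/3})$. Altogether
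\[
R_n^2-1\prec\gamma\sqrt d+\gamma\sqrt N+\gamma^2dN+Td^{-2/3}\prec T^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\omega_n\in[0,1]$ and $t_n=t_0-\sum_{j<n}\omega_jt_j+\varrho_n$ with $|\varrho_n|\le\delta$. Then $|t_n|\le|t_0|\prod_{j<n}(1-\omega_j)+2\delta$.
\end{lemma}

\begin{proof}
The sequence $\tilde t_n=t_n-\varrho_n$ satisfies $\tilde t_0=t_0$ and $\tilde t_{n+1}=(1-\omega_n)\tilde t_n-\omega_n\varrho_n$. By induction, $|\tilde t_n|\le|t_0|\prod_{j<n}(1-\omega_j)+\delta$.
\end{proof}

\section{A high-dimensional CLT}
\label{sec:clt}

In this section we prove Theorem~\ref{thm:clt}. Let $w^\perp=w-\ip w{w^*}w^*$. Let $\mathcal S$ consist of the unit vector from part (b) and the vectors $\mathbf e_1^\perp,\dots,\mathbf e_d^\perp$, where $\mathbf e_i$ is the $i$-th coordinate vector. Put $\|w\|_{\mathcal S}=\max_{e\in\mathcal S}|\ip ew|$. Then $\|w^\perp\|_\infty\le\|w\|_{\mathcal S}$, and for $n<\tau$ and $e\in\mathcal S$
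\begin{equation}\label{eq:omega}
|s_n|=\frac{|w_n^\perp|}{R_n}\le2\sqrt d\,\|w_n\|_{\mathcal S},\qquad
h_n\ip e{s_n}=-\omega_n\ip e{w_n},\qquad \omega_n:=\frac{h_nq_n}{R_n}\ge0 .
\end{equation}
The $\omega_n$ are bounded by a constant. The pathwise statements in Steps 1 to 4 hold w.o.p.

\step{1. The stopping time equals $2N$.}
Let $n\le\tau$. By Proposition~\ref{prop:track}, $|R_n-1|=o(1)$. The same proposition, \eqref{eq:init}, \eqref{eq:omega} and Lemma~\ref{lem:linear} give $\|w_n^\perp\|_\infty=O(d^{-2/5})$. Hence $\|w_n\|_\infty=O(d^{-2/5})$. Next put
\[
P_n=q_0+\gamma\sum_{j<n}h_j(1-q_j^2).
\]
This sequence is non-decreasing for $n\le\tau$. Proposition~\ref{prop:track} with $e=w^*$ gives
\begin{equation}\label{eq:P}
|q_nR_n-P_n|\le d^{-1/2}T^{-1/4}\le q_0/2\le P_n/2 .
\end{equation}
In particular, $q_n>0$. None of the three conditions in the definition of $\tau$ is met at time $\tau$, so $\tau=2N$.

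\step{2. Escape from the equator.}
As long as $P_n\le\frac12$, the estimate \eqref{eq:P} shows that $P_n/4\le q_n\le\frac34$. Since $h_n\ge c_0q_n$, we then have $P_{n+1}\ge(1+c_0\gamma/10)P_n$. By \eqref{eq:init}, $P_n$ exceeds $\frac12$ after $O(\gamma^{-1}\log d)$ steps, which is fewer than $N/4$. Consequently $q_n\ge\frac13$ and $\omega_n\ge c_1:=c_0/18$ for all $N/4\le n<2N$.

\step{3. Contraction.}
Let $N/4\le n'\le n\le(n'+\lceil1/\gamma\rceil)\wedge2N$. We combine \eqref{eq:track}, \eqref{eq:omega} and Lemma~\ref{lem:linear}, and use $\gamma\sqrt d\le\sqrt\gamma$. This gives
\[
\|w_n\|_{\mathcal S}\le e^{-c_1\gamma(n-n')}\|w_{n'}\|_{\mathcal S}+O_\prec(\sqrt\gamma)+O_\prec(d^{-1/6})\max_{n'\le j<n}\|w_j\|_{\mathcal S}.
\]
So on a block of $\lceil1/\gamma\rceil$ steps starting at $n'$, the maximum is at most $2\|w_{n'}\|_{\mathcal S}+O_\prec(\sqrt\gamma)$. The value at the end of the block is then at most $e^{-c_1/2}\|w_{n'}\|_{\mathcal S}+O_\prec(\sqrt\gamma)$. There are at least $T/5$ blocks between $N/4$ and $N/2$, and $e^{-c_1T/10}=O(d^{-\infty})$. Therefore, for $N/2\le n\le2N$,
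\begin{equation}\label{eq:local}
\|w_n\|_{\mathcal S}\prec\sqrt\gamma,\qquad |u_n-w^*|\le\sqrt2\,|s_n|\prec\sqrt{Td/N},\qquad |w_n-w^*|\prec T^{-1}.
\end{equation}
This proves part (a).

\step{4. Linear representation of the average.}
Let $e\in\mathcal S$. In this step all sums over $n$ run from $N+1$ to $2N$. By \eqref{eq:local},
\begin{equation}\label{eq:tele}
\sum_n\ip e{Z_n}=\gamma^{-1}\ip e{w_{2N}-w_N}\prec\gamma^{-1/2}=\sqrt{N/T}.
\end{equation}
We now evaluate the left-hand side in a second way. By Lemma~\ref{lem:freeze}(iii), replacing $Z_n$ with $\hat Z_n$ costs $O_\prec(N\gamma\sqrt d)$, and $N\gamma\sqrt d=T\sqrt d\le\sqrt{N/T}$. The vectors $x_l^*$ are symmetric and independent of $r^*$, so $\E[Z_n^*\mid\cF_{n-L}]=0$. We apply Lemma~\ref{lem:azuma} to $\mathbf 1_{\{n-L<\tau\}}\ip e{\hat Z_n-Z_n^*}$, which is $\prec T^{-1}$ by Lemma~\ref{lem:freeze}(ii) and \eqref{eq:local}. This gives
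\[
\sum_n\ip e{Z_n}=\sum_n\ip e{Z_n^*}+\sum_n\ip e{f(w_{n-L})}+O_\prec(\sqrt{N/T}).
\]
For $N/2\le n<2N$ we have $\omega_n-h_*\prec T^{-1}$, by \eqref{eq:local} and the smoothness of $H$. Lemma~\ref{lem:field}, \eqref{eq:omega}, \eqref{eq:local} and \eqref{eq:sizes} then give
\[
\ip e{f(w_n)}=-h_*\ip e{w_n}+O_\prec(\sqrt\gamma/T).
\]
Note that $N\sqrt\gamma/T=\sqrt{N/T}$, and that shifting the index by $L$ costs only $O_\prec(\sqrt\gamma)$. Comparing with \eqref{eq:tele} we obtain
\begin{equation}\label{eq:rep1}
h_*\sqrt N\ip e{\bar w}=N^{-1/2}\sum_n\ip e{Z_n^*}+O_\prec(T^{-1/2}).
\end{equation}

We next remove the weak dependence between the coordinates of $Z_n^*$. Attach to every sample an independent standard normal variable $\zeta_l$, and include these variables in the filtration. Put
\[
\xi_l=x_l^*+\zeta_lw^*,\qquad \check Z_n^{(i)}=G(r^*\circ\xi^{(i)}).
\]
The $\xi_l$ are independent standard normal vectors, independent of all $r_l^*$. By Taylor's formula,
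\[
\ip e{Z_n^*-\check Z_n}=-\sum_l\zeta_lr_l^*\sum_ie^{(i)}w^{*(i)}(\partial_lG)(r^*\circ\xi^{(i)})+O_\prec\Bigl(\sum_i|e^{(i)}|(w^{*(i)})^2\Bigr).
\]
Given $r^*$, the inner sum has independent terms, and its mean is a multiple of $\ip e{w^*}=0$. By Hoeffding's inequality it is $\prec\|w^*\|_\infty$. The remainder is also $\prec\|w^*\|_\infty\le d^{-2/5}$. Both $Z_n^*$ and $\check Z_n$ have conditional mean zero given $\cF_{n-L}$. So Lemma~\ref{lem:azuma} turns \eqref{eq:rep1} into
\begin{equation}\label{eq:rep2}
h_*\sqrt N\ip e{\bar w}=\ip eS+O_\prec(T^{-1/2})\quad\text{for all }e\in\mathcal S,\qquad S:=N^{-1/2}\sum_n\check Z_n .
\end{equation}

\step{5. The variance.}
Take $(q,s)=(1,0)$ in Definition~\ref{def:reduced}, so that $Y$ is symmetric. For $n\ge1$, the variable $g(\bY(n))$ is within $O(\beta^{n/2})$ in $L^1$ of a centred variable that is independent of $\bY(0)$. Hence the series defining $\Gamma$ converges absolutely, and $\Gamma$ is the limit of the variance of $N^{-1/2}\sum_{n=1}^Ng(\bY(n))$. By symmetry, the covariance of this sum with $N^{-1/2}\sum_{n=1}^NY_n$ tends to
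\[
(1-\alpha)\sum_{k=0}^\infty\alpha^k\,\E\Bigl[\frac{Y_{-k}^2}{\epsilon+\|\bY(0)\|}\Bigr]>0 .
\]
So $\Gamma>0$. Also $h_*\ge c_0>0$.

Given all $r_l^*$, the processes $(\check Z_n^{(i)})_n$, $i\le d$, are independent, identically distributed and symmetric. Each of them has the law of $(g(\bY(n)))_n$ with the history cut after $L$ terms, which changes each term by $O(d^{-\infty})$ in $L^1$. It follows that for every unit vector $e$
\begin{equation}\label{eq:var}
\E[\ip eS^2]=\E[(S^{(1)})^2]\to\Gamma .
\end{equation}

\step{6. Proof of part (b).}
The sequence $\ip e{\check Z_n}$ is stationary, centred and $L$-dependent. By Hoeffding's inequality given $r^*$, its fourth moments are bounded. Splitting into residue classes modulo $L$ shows that a sum of $j$ consecutive terms has fourth moment $O(L^2j^2)$. Divide $\{N+1,\dots,2N\}$ into blocks of length $\lfloor\sqrt N\rfloor$ that are separated by gaps of length $L$. The gaps and the incomplete last block contribute $O(L^2N^{-1/2})$ to the second moment of $\ip eS$. The block sums are independent, and after division by $\sqrt N$ their fourth moments add up to $O(L^2N^{-1/2})$. By Lyapunov's CLT and \eqref{eq:var}, $\ip eS$ converges weakly to the centred normal law with variance $\Gamma$. Since $|\bar w|\to1$ by \eqref{eq:local}, part (b) follows from \eqref{eq:rep2}.

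\step{7. Proof of part (c).}
Given all $r_l^*$, the $S^{(i)}$ are independent and identically distributed with fourth moments $O(L^2)$. Therefore $d^{-1}|S|^2-\E[(S^{(1)})^2\mid r^*]\to0$ in probability. The conditional expectation equals
\[
\frac1N\sum_n\ \sum_{n':|n-n'|<L}\E[\check Z_n^{(1)}\check Z_{n'}^{(1)}\mid r^*],
\]
where $n$ and $n'$ range over $\{N+1,\dots,2N\}$. This is an average of $3L$-dependent variables of size $O(L)$, so its variance is $O(L^3/N)$. By \eqref{eq:var}, $d^{-1}|S|^2\to\Gamma$ in probability. Since $\ip S{w^*}$ is bounded in $L^2$, the same holds for $d^{-1}|S^\perp|^2$. Now \eqref{eq:rep2} gives $\|h_*\sqrt N\bar w^\perp-S^\perp\|_\infty\prec T^{-1/2}$, and \eqref{eq:local} gives $|\bar u-w^*|=(1+o(1))|\bar w^\perp|$. This proves part (c) and completes the proof of Theorem~\ref{thm:clt}.\qed

\section{A lower bound for SGD with momentum}
\label{sec:sgd}

We keep the notation $L$, $\prec$ and w.o.p.\ from Section~\ref{sec:tech}, but we no longer assume \eqref{eq:regime} or \eqref{eq:init}.

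\begin{prop}\label{prop:sgd}
Let $y$ be non-constant, let $2\le k\le\kinf$ and $\kappa\le d^{-(k-1)/2}$, and let $\gamma_n/n$ be non-increasing. Fix a network and one of its neurons with $a\ne0$. There is $C'$, depending only on $\varsigma$ and $k$, such that w.o.p.\ the overlaps of this neuron under SGD with momentum satisfy $|q_n|\le d^{-1/2}(\log d)^{C'}$ for all $n\le d^{k-1}(\log d)^{-C'}$.
\end{prop}

\begin{proof}
We consider times $n\le d^{k-1}$, and $m_n$ denotes the block of the momentum that belongs to the neuron. By \eqref{eq:block}, its innovation in step $n$ is $V_n/R_{n-1}$, where
\[
V_n=\frac1M\sum_{l=1}^Mr_{n,l}\,\tilde x_{n,l},\qquad
r_{n,l}=a\,(y_{n,l}-\cN_{\theta_{n-1}}(x_{n,l}))\,\sigma'(b+\rho\ip{u_{n-1}}{x_{n,l}}),
\]
and $\tilde x_{n,l}$ is the component of $x_{n,l}$ orthogonal to $w_{n-1}$. Put $\eta_n=\gamma_n/R_{n-1}$. The constants $c_2,\dots,c_5>0$ below depend neither on $d$ nor on the step-sizes.

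\step{1. Growth of the norm.}
Since $V_n\perp w_{n-1}$, we have $\ip{w_0}{m_1}=0$ and, for $n\ge2$,
\[
\ip{w_{n-1}}{m_n}=\alpha\ip{w_{n-2}}{m_{n-1}}+\alpha\gamma_{n-1}|m_{n-1}|^2 .
\]
By induction these scalar products are non-negative, so $R_n^2\ge R_{n-1}^2+\gamma_n^2|m_n|^2$. In particular, $R_n$ is non-decreasing and $\eta_j\le(j/i)\eta_i$ for $i\le j$.

W.o.p.\ the Gram matrix of $\tilde x_{n,1},\dots,\tilde x_{n,M}$ is at least $(d/2)I$. Hence, for every $\cF_{n-1}$-measurable unit vector $e$,
\begin{equation}\label{eq:V}
|V_n|^2\ge\frac d{2M^2}\sum_lr_{n,l}^2,\qquad \ip e{V_n}\prec d^{-1/2}|V_n| .
\end{equation}
Taking $e$ parallel to $m_{n-1}$ shows that $|m_n|\ge(1-\alpha)|V_n|/(2R_{n-1})$. Consequently
\begin{equation}\label{eq:R}
R_n^2\ge c_2\sum_{j\le n}\eta_j^2|V_j|^2 .
\end{equation}
Recall that $y$ is not constant, that the zeros of $\sigma'$ are isolated, and that $\kappa\to0$. Thus $\P(|r_{n,1}|\ge c_3\mid\cF_{n-1})\ge c_3$ for large $d$. By \eqref{eq:V}, w.o.p.\ every $j>L$ has a predecessor $i\in[j-L,j-1]$ with $|V_i|^2\ge c_4d$. For this $i$ we have $\eta_j\le(L+1)\eta_i$, and each $i$ serves at most $L$ indices $j$. So \eqref{eq:R} gives
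\begin{equation}\label{eq:Q}
Q_n:=\sum_{j=L+1}^n\eta_j^2\prec R_n^2/d .
\end{equation}

\step{2. The drift.}
For a unit vector $u$ with overlap $q$, Mehler's formula gives
\begin{equation}\label{eq:Phi}
\Phi(q):=\E[y\,\sigma(b+\rho\ip ux)]=\Phi(0)+\sum_{j\ge k}\frac{q^j}{j!}\,\E[y\He_j(z^*)]\,\E[\sigma(b+\rho z^*)\He_j(z^*)] .
\end{equation}
The coefficients of this power series are bounded. Differentiating along the sphere, we obtain for $|q_{j-1}|\le\frac12$ that
\begin{equation}\label{eq:drift}
\E[\ip{w^*}{V_j}\mid\cF_{j-1}]=\frac a\rho(1-q_{j-1}^2)\,\Phi'(q_{j-1})+O(\kappa)=O(|q_{j-1}|^{k-1}+\kappa).
\end{equation}

\step{3. The overlap.}
Unrolling the recursion gives
\[
q_nR_n=q_0+\sum_{j=1}^n\eta_{j,n}\ip{w^*}{V_j},\qquad
\eta_{j,n}=\frac{1-\alpha}{R_{j-1}}\sum_{i=j}^n\alpha^{i-j}\gamma_i .
\]
The weights $\eta_{j,n}$ are $\cF_{j-1}$-measurable. They are $O(\eta_j)$, because $\gamma_i\le(1+i-j)\gamma_j$. We have $q_0\prec d^{-1/2}$. By \eqref{eq:V} and \eqref{eq:R}, the terms with $j\le L$ contribute $O_\prec(d^{-1/2}R_n)$.

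For $j>L$, truncate $\ip{w^*}{V_j}$ at a polylogarithmic level $\ell$ that w.o.p.\ is never exceeded. This changes its conditional mean by $O(d^{-\infty})$. Let $\chi_j$ be the conditionally centred truncated variable. Fix $n>L$ and an $\cF_L$-measurable $\lambda>0$. By Hoeffding's lemma, the two processes
\[
\exp\Bigl(\pm\lambda\sum_{j=L+1}^i\eta_{j,n}\chi_j-c_5\lambda^2\ell^2Q_i\Bigr),\qquad L\le i\le n,
\]
are supermartingales. Thus, w.o.p.\ and simultaneously for $\lambda=2^{-p}/\eta_{L+1}$ with $p\in\{0,\dots,L\}$,
\[
\Bigl|\sum_{j=L+1}^n\eta_{j,n}\chi_j\Bigr|\le c_5\lambda\ell^2Q_n+L/\lambda .
\]
Since $\eta_{L+1}^2\le Q_n\le n^3\eta_{L+1}^2$, one of these $\lambda$ is within a factor two of $Q_n^{-1/2}$. So the sum is $\prec\sqrt{Q_n}$.

Suppose now that $|q_j|\le\bar q$ for all $j<n$, where $\bar q\in[d^{-1/2},\frac12]$. Then $\kappa\le\bar q^{\,k-1}$. By \eqref{eq:drift} and Cauchy--Schwarz, the conditional means contribute $O(\sqrt{nQ_n}\,\bar q^{\,k-1})$. With \eqref{eq:Q} we arrive at
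\[
|q_n|\le(\log d)^{C_0}\bigl(d^{-1/2}+\sqrt{n/d}\;\bar q^{\,k-1}\bigr),
\]
where $C_0$ depends only on $\varsigma$. Take $\bar q=d^{-1/2}(\log d)^{C_0+1}$ and $C'=2(C_0+1)(k-1)$. For $n\le d^{k-1}(\log d)^{-C'}$ the right-hand side is at most $2d^{-1/2}(\log d)^{C_0}$, which is less than $\bar q$. Induction on $n$ finishes the proof.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $\mathcal C$ be the set from Proposition~\ref{prop:fav}, let $c\notin\mathcal C$, and let $C$ be the constant from Theorem~\ref{thm:clt}. Write $\phi(z^*)=\E[y\mid z^*]=\E[y\mid x]$.

\step{1. Favourable neurons span a dense subspace.}
The activation is analytic and not a polynomial. So we can choose $b$ such that $\sigma(b)$ and all derivatives of $\sigma$ at $b$ are non-zero. By Proposition~\ref{prop:fav}, there are $a$ and $\rho_0>0$ such that $(a,b,\rho)$ is favourable for all $\rho\in(0,\rho_0)$.

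Suppose that $\psi(z^*)\in L^2$ is orthogonal to $\sigma(b+\rho z^*)$ for all these $\rho$. Differentiating in $\rho$ at $0$ gives $\E[(z^*)^j\psi(z^*)]=0$ for all $j\in\N_0$, and hence $\psi=0$. Therefore there are distinct $\rho^1,\dots,\rho^I\in(0,\rho_0)$ and reals $\eta^1,\dots,\eta^I$ with
\[
\Bigl\|\sum_{i=1}^I\eta^i\sigma(b+\rho^iz^*)-\phi(z^*)\Bigr\|_{L^2}\le\sqrt\delta/3 .
\]
Put $\cK=\sum_i|\eta^i|$.

\step{2. Proof of part (a).}
For every unit vector $u$ and all $b',\rho'$,
\begin{equation}\label{eq:lip}
\|\sigma(b'+\rho'\ip ux)-\sigma(b+\rho^iz^*)\|_{L^2}\le\|\sigma'\|_\infty\bigl(|b'-b|+|\rho'-\rho^i|+\rho^i|u-w^*|\bigr).
\end{equation}
Choose disjoint open neighbourhoods $O_i$ of the points $(a,b,\rho^i)$ that consist of favourable triples and on which $\cK\|\sigma'\|_\infty(|b'-b|+|\rho'-\rho^i|)\le\sqrt\delta/3$. Each neuron has its triple in $O_i$ and a positive initial overlap with a positive probability that does not depend on $d$. The neurons are independent at initialisation. So there is $J_0$ such that, for $J\ge J_0$, with probability at least $1-\delta$ there is such a neuron for every $i\le I$.

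We apply Theorem~\ref{thm:clt}(a) conditionally on the triples and use dominated convergence. With probability tending to one, every favourable neuron with positive initial overlap satisfies $|u_{j,2N}-w^*|\le T^{-1/2}$. Give the $I$ selected neurons the output weights $\eta^i$, and give all others the weight zero. By \eqref{eq:lip}, the $L^2$-distance of the resulting function to $\phi(z^*)$ is at most $2\sqrt\delta/3+o(1)$. This proves part (a).

\step{3. Proof of part (b).}
Since $\kgen<\infty$, the label is not constant. The bound on the overlaps follows from Proposition~\ref{prop:sgd}, applied to each neuron conditionally on the triples. Let $\hat y$ be a predictor as in the definition of $\cE_{\sqrt d}(\theta_n)$. By \eqref{eq:Phi},
\[
\E[(\hat y-\phi(z^*))^2]\ge\mathrm{Var}(\phi(z^*))-2\,\mathrm{Cov}(\hat y,y)
\ge\mathrm{Var}(\phi(z^*))-O\bigl(\sqrt d\,\max_j|\ip{u_{j,n}}{w^*}|^k\bigr).
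\]
The last term tends to zero because $k\ge2$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:hermite}]
The law of $\cN_w(x)$ does not depend on $w$. So \eqref{eq:Phi} and Gaussian integration by parts give the stated form of the objective, with $\mathfrak a=a\rho^{k-1}\E[\sigma^{(k)}(b+\rho z^*)]$.

Choose $p$ with $\Lambda(p)>0$. For softplus we have $\sigma'>0$ and $\sigma''>0$, so \eqref{eq:crit} holds for every $b$ if $a=p/\sigma'(b)$. Since $k\ge3$, the function $\sigma^{(k-1)}$ tends to zero at $\pm\infty$, and hence $\sigma^{(k)}$ takes both signs. Choose $b$ with $p\,\sigma^{(k)}(b)>0$. For small $\rho>0$ the triple $(a,b,\rho)$ is then favourable and has $\mathfrak a>0$. Both properties are open. The claims follow from Theorem~\ref{thm:clt}(a), with $T=(\log d)^C$ and $N=\lceil dT^3\rceil$, and from Proposition~\ref{prop:sgd}.
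\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AH} S.~An and X.~Huo. A Polyak--Ruppert central limit theorem for SA-Adam with momentum and non-convergent adaptive preconditioning. arXiv:2606.17364, 2026.

\bibitem{ADKPS} L.~Arnaboldi, Y.~Dandi, F.~Krzakala, L.~Pesce, and L.~Stephan. Repetita iuvant: data repetition allows SGD to learn high-dimensional multi-index functions. arXiv:2405.15459, 2024.

\bibitem{ALL} S.~Arora, Z.~Li, and K.~Lyu. Theoretical analysis of auto rate-tuning by batch normalization. \emph{ICLR}, 2019.

\bibitem{BS} D.~Barzilai and O.~Shamir. Limitations of SGD for multi-index models beyond statistical queries. arXiv:2602.05704, 2026.

\bibitem{BGJ} G.~Ben Arous, R.~Gheissari, and A.~Jagannath. Online stochastic gradient descent on non-convex losses from high-dimensional inference. \emph{J. Mach. Learn. Res.} 22, 2021.

\bibitem{CM} S.~Chen and R.~Meka. Learning polynomials in few relevant dimensions. \emph{COLT}, 2020.

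\bibitem{CWLYW} S.~Chen, B.~Wu, M.~Lu, Z.~Yang, and T.~Wang. Can neural networks achieve optimal computational-statistical tradeoff? An analysis on single-index model. arXiv:2606.15219.

\bibitem{DPLB} A.~Damian, L.~Pillaud-Vivien, J.~D.~Lee, and J.~Bruna. Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529, 2024.

\bibitem{Dandi} Y.~Dandi, E.~Troiani, L.~Arnaboldi, L.~Pesce, L.~Zdeborov\'a, and F.~Krzakala. The benefits of reusing batches for gradient descent in two-layer networks: breaking the curse of information and leap exponents. \emph{ICML}, 2024.

\bibitem{DDJ} S.~Dereich, T.~Do, and A.~Jentzen. Uniform a priori bounds and error analysis for the Adam stochastic gradient descent optimization method. arXiv:2603.18899, 2026.

\bibitem{DDJW} S.~Dereich, T.~Do, A.~Jentzen, and P.~von Wurstemberger. Adam symmetry theorem: characterization of the convergence of the stochastic Adam optimizer. arXiv:2511.06675, 2025.

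\bibitem{DJ24} S.~Dereich and A.~Jentzen. Convergence rates for the Adam optimizer. arXiv:2407.21078, 2024.

\bibitem{DJ26} S.~Dereich and A.~Jentzen. Central limit theorem for the averaged Adam optimizer. arXiv:2606.21433, 2026.

\bibitem{DJK} S.~Dereich, A.~Jentzen, and S.~Kassing. ODE approximation for the Adam algorithm: general and overparametrized setting. arXiv:2511.04622, 2025.

\bibitem{DH} R.~Dudeja and D.~Hsu. Learning single-index models in Gaussian space. \emph{COLT}, 2018.

\bibitem{JJS} A.~Jagannath, T.~Jones-McCormick, and V.~Sarangian. High-dimensional limit theorems for SGD: momentum and adaptive step-sizes. arXiv:2511.03952, 2025.

\bibitem{JLZ} R.~Jin, Y.~Liang, and S.~Zou. Why Adam can beat SGD: second-moment normalization yields sharper tails. arXiv:2603.03099, 2026.

\bibitem{JMS} N.~Joshi, T.~Misiakiewicz, and N.~Srebro. On the complexity of learning sparse functions with statistical and gradient queries. \emph{NeurIPS}, 2024.

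\bibitem{KB} D.~P.~Kingma and J.~Ba. Adam: a method for stochastic optimization. arXiv:1412.6980, 2014.

\bibitem{LOSW} J.~D.~Lee, K.~Oko, T.~Suzuki, and D.~Wu. Neural network learns low-dimensional polynomials with SGD near the information-theoretic limit. arXiv:2406.01581, 2024.

\bibitem{MM} M.~Mondelli and A.~Montanari. Fundamental limits of weak recovery with applications to phase retrieval. \emph{Found. Comput. Math.} 19, 2019.

\bibitem{PJ} B.~T.~Polyak and A.~B.~Juditsky. Acceleration of stochastic approximation by averaging. \emph{SIAM J. Control Optim.} 30, 1992.

\bibitem{RKK} S.~J.~Reddi, S.~Kale, and S.~Kumar. On the convergence of Adam and beyond. \emph{ICLR}, 2018.

\bibitem{SK} T.~Salimans and D.~P.~Kingma. Weight normalization: a simple reparameterization to accelerate training of deep neural networks. \emph{NeurIPS}, 2016.

\bibitem{TME} K.~C.~Tsiolis, A.~Mousavi-Hosseini, and M.~A.~Erdogdu. From information to generative exponent: learning rate induces phase transitions in SGD. arXiv:2510.21020, 2025.

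\bibitem{WDL} S.~Wei, A.~Damian, and J.~D.~Lee. Improved high-dimensional estimation with Langevin dynamics and stochastic weight averaging. arXiv:2603.06028, 2026.

\bibitem{XMAP} K.~L.~Xiao, N.~Marshall, A.~Agarwala, and E.~Paquette. Exact risk curves of signSGD in high-dimensions: quantifying preconditioning and noise-compression effects. \emph{ICML}, 2025.

\bibitem{ZCSSL} Y.~Zhang, C.~Chen, N.~Shi, R.~Sun, and Z.-Q.~Luo. Adam can converge without any modification on update rules. arXiv:2208.09632, 2022.

\end{thebibliography}

\end{document}
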